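# Singular values of Hankel operators on Bergman spaces and Monge–Ampère capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pau proved that the Hankel operators $H_f$ and $H_{\bar f}$ on a weighted Bergman space of the ball both lie in $S_p$, $0<p<\infty$, exactly when the local mean oscillation of $f$ lies in $L^p$ of the invariant measure. We determine the whole distribution of the singular values, up to constants independent of the symbol. The number of singular values above $t$ is comparable to the Monge–Ampère mass of an explicit plurisubharmonic envelope built from $f$ and $t$. This characterizes membership in every two-sided operator ideal, both for the pair and for $H_f$ alone. It holds on the weighted ball and on a class of domains containing all bounded convex and all strongly pseudoconvex domains. We also find exactly the ideals to which Pau's criterion extends.

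## 1. Introduction

### 1.1 Previous results

Pau [P] proved Zhu's conjecture [Zh]: on the standard weighted Bergman spaces of the unit ball $\mathbb B\subset\mathbb C^n$,
$$H_f,H_{\bar f}\in S_p\iff MO_R f\in L^p(d\lambda),\qquad 0<p<\infty. \tag{1}$$
Earlier ranges of $p$ are due to Zhu, Xia and Isralowitz; see [P]. For a single operator, Luecking [L] replaced the mean oscillation by the local distance $G_Rf$ to holomorphic functions. The strongest extensions we know are the following.

* On the weighted ball, Fang and Xia [FX] characterized membership of $|H_f|^s$, $0<s\le 1$, in the norm ideal of an arbitrary symmetric gauge function.
* Fan, Wang and Zeng [FWZ] and Liu, Wang and Xia [LWX] proved that $s_j(H_f)\lesssim 1/\Psi(j)$ if and only if the decreasing rearrangement of $G_Rf$ obeys the same bound. Here $\Psi$ is nondecreasing and $\Psi(x)/x^\gamma$ is nonincreasing for some $\gamma>0$. They treat planar weighted Bergman spaces and weighted Fock spaces.
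* On domains with bounded intrinsic geometry, Zimmer [Z2] characterized boundedness and compactness of $H_f$.

The ideal and decay criteria above concern quasi-Banach ideals or polynomial rates of decay. We remove these restrictions. A new invariant is needed, because the distribution of $MO_Rf$ or $G_Rf$ does not determine the size of the singular values (Theorem D(c)).

### 1.2 Setting

Throughout, $(\Omega,\mu)$ is one of the following, where $dV$ is Lebesgue measure.

**(I)** $\Omega=\mathbb B$ and $d\mu=(1-|z|^2)^\alpha dV$, with $\alpha>-1$.

**(II)** $\Omega\subset\mathbb C^n$ is a bounded hyperconvex domain with bounded intrinsic geometry in the sense of [Z1], and $d\mu=dV$.

Class (II) contains all bounded convex domains, hence all bounded symmetric domains. It also contains all strongly pseudoconvex domains and all smooth bounded pseudoconvex domains of finite type in $\mathbb C^2$. The properties we use are listed in §2.

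Let $A^2$ be the space of holomorphic functions in $L^2(\mu)$, and $P$ the projection onto it. Write $K(z)=K(z,z)$ for its kernel on the diagonal, $k_a$ for the normalized kernel at $a$, and $d\lambda=K\,d\mu$. Let $\beta$ be the distance of the metric $\sum(\partial_j\bar\partial_l\log K)X_j\bar X_l$, and $D(z,\rho)$ its open balls. In case (I), $\lambda$ and $\beta$ are constant multiples of the invariant measure and the hyperbolic distance.

For $f\in L^2_{\rm loc}(\Omega)$ put
$$G_\rho f(z)=\rho^{-n}\inf_{q\in\mathcal O(D(z,\rho))}\|f-q\|_{L^2(D(z,\rho),\lambda)},\qquad 
MO_\rho f(z)=\rho^{-n}\inf_{c\in\mathbb C}\|f-c\|_{L^2(D(z,\rho),\lambda)} .$$
Both are lower semicontinuous in $z$, by normal families. In case (I), $MO_\rho f$ is comparable to the function used in [P].

For $g\in A^2$ define $H_fg=(I-P)(fg-q)$, where $q\in\mathcal O(\Omega)$ is any function with $fg-q\in L^2(\mu)$. If there is no such $q$, put $\|H_fg\|=\infty$. Thus
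$$\|H_fg\|=\inf_{q\in\mathcal O(\Omega)}\|fg-q\| .$$
This is a closed extension of the usual Hankel operator. If the usual operator is densely defined and either of the two is bounded, they determine the same bounded operator.

We treat two problems together. The pair $(T,E_\rho)$ stands for either
$$(H_f,\ G_\rho f)\qquad\text{or}\qquad (H_f\oplus H_{\bar f},\ MO_\rho f).$$
Let $N(t;T)\in\{0,1,\dots,\infty\}$ be the least codimension of a closed subspace on which $\|Tg\|\le t\|g\|$. For compact $T$ this is the number of singular values $s_0\ge s_1\ge\cdots$ that exceed $t$.

### 1.3 Results

Fix a small $r>0$. For $t>0$ define the *critical radius* and the *obstacle* by
$$\rho_t(z)=\sup\{\rho\in(0,r]:\ \rho^{\,n+1}E_\rho(z)\le t\},\qquad h_t=\log(\rho_t/r)\le0 .$$
The quantity $\rho^nE_\rho(z)$ is monotone under inclusion of the balls $D(z,\rho)$. Hence $\rho_t$ is positive and $1$-Lipschitz for $\beta$, and $h_t$ is continuous.

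For a continuous $h\le0$ with compact support in $\Omega$, let $\hat h$ be its largest plurisubharmonic (psh) minorant, and put
$$\operatorname{Cap}(h)=\int_\Omega(dd^c\hat h)^n,\qquad dd^c=i\partial\bar\partial .$$
If the support of $h$ is not compact, put $\operatorname{Cap}(h)=\infty$. In the disc, $\operatorname{Cap}(h)$ is a multiple of the Riesz mass of the largest subharmonic minorant of $h$.

**Theorem A.** *There is $r_0>0$ such that for each $0<r\le r_0$ there is $C=C(\Omega,\mu,r)$ with*
$$C^{-1}\operatorname{Cap}(h_{Ct})\ \le\ N(t;T)\ \le\ C\operatorname{Cap}(h_{t/C})$$
*for all $f\in L^2_{\rm loc}(\Omega)$ and all $t>0$.*

An *ideal* will mean any proper two-sided ideal $\mathcal J$ of operators on separable Hilbert space, with no topology assumed. A sequence belongs to $\mathcal J$ if its diagonal operator does. By Calkin's correspondence,
$$S'\in\mathcal J\ \text{ and }\ N(t;S)\le C\,N(t/C;S')\ \text{ for all }t>0\quad\Longrightarrow\quad S\in\mathcal J. \tag{2}$$
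Inverting the counting functions in Theorem A therefore gives the following.

**Corollary B.** *Let $\tau_j=\inf\{t:\operatorname{Cap}(h_t)\le j\}$ for $j\ge0$. For every ideal $\mathcal J$,*
$$T\in\mathcal J\iff(\tau_j)\in\mathcal J .$$
*For compact $T$ we have $s_{Cj}(T)\le C\tau_j$ and $\tau_{Cj}\le Cs_j(T)$ for all $j$, with an integer $C$ independent of $f$.*

The next result relates this to criteria at a fixed radius.

**Theorem C.** *Let $R>0$ in case (I), and $0<R\le r_0$ in case (II). There is $C=C(\Omega,\mu,R)$ such that*
$$C^{-1}\lambda\{E_R>Ct\}\ \le\ N(t;T)\ \le\ C\int_\Omega\log_+^n(CE_R/t)\,d\lambda .$$
*Consequently $\|T\|_{S_p}\asymp\|E_R\|_{L^p(\lambda)}$ for every $0<p<\infty$.*

In particular (1) holds on every domain of class (II).

Put $E_R^*(j)=\inf\{t>0:\lambda\{E_R>t\}\le j\}$ for $j=0,1,\dots$, and $\Delta_n=\operatorname{diag}(e^{-j^{1/n}})_{j\ge0}$. Call an ideal $\mathcal J$ *$n$-stable* if $S\in\mathcal J$ implies $S\otimes\Delta_n\in\mathcal J$.

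**Theorem D.** *Let $R$ be as in Theorem C.*

*(a) If $\mathcal J$ is $n$-stable, then $T\in\mathcal J\iff E_R^*\in\mathcal J$. Every quasi-Banach ideal is $n$-stable.*

*(b) In case (I), if this equivalence holds for all bounded $f$, then $\mathcal J$ is $n$-stable.*

*(c) In case (I) there are two symbols in $L^2(\mu)$, both with $\lambda\{E_R>t\}\asymp\log^n(1/t)$ as $t\to0$, such that $N(t;T)\asymp\log^{2n}(1/t)$ for the first and $N(t;T)\asymp\log^n(1/t)$ for the second.*

**What is new.** To our knowledge, Theorem A, Corollary B and Theorem D(b),(c) are new even on the unweighted disc. Theorems C and D(a) are new in the generality (II). On the ball they overlap with [P] and [FX], and bounds of a similar kind underlie [LWX].

**Sources of ideas.** Capacity is known to govern the asymptotic widths of holomorphic functions restricted to one fixed compact set. This is Kolmogorov's problem, solved by Zakharyuta and Nivoche; see [BN]. Theorem A can be viewed as a uniform, non-asymptotic counterpart for Hankel operators. The decomposition in §4 is a variable-radius version of Luecking's [L]. The integration by parts in Lemma 3 is the Hardy-type inequality behind the Donnelly–Fefferman estimate.

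## 2. Preliminaries

Constants $c,C$ never depend on $f$, on $t$, or on the psh functions involved. Norms of forms are taken in the metric above. On the ball, $\varphi_a$ is the involutive automorphism exchanging $0$ and $a$.

### 2.1 Geometry

**(G1)** There are $A\ge1$ and holomorphic embeddings $F_a:\mathbb B\to\Omega$, $a\in\Omega$, with $F_a(0)=a$,
$$A^{-1}|x-y|\le\beta(F_ax,F_ay)\le A|x-y|,\qquad A^{-1}dV\le F_a^*d\lambda\le A\,dV .$$
It follows that $D(a,s/A)\subset F_a(s\mathbb B)\subset D(a,As)$ for $s\le1$, and that $\lambda(D(a,\rho))\asymp\rho^{2n}$ for $\rho\le1/A$. We fix
$$r_0=(100A^3)^{-1}.$$

**(G2)** There is a smooth $\phi$ with $dd^c\phi\asymp dd^c\log K$, $\ d\phi\wedge d^c\phi\le dd^c\phi$, and $(dd^c\phi)^n\asymp d\lambda$.

In case (I), take $F_a(x)=\varphi_a(x/2)$ and $\phi=-\log(1-|z|^2)$. In case (II), these facts follow from [Z1, Theorems 1.2, 5.1, 9.1, 10.1] and are collected in [Z2, §3]. The potential there is $C^2$. We smooth it in the fine $C^2$ topology and multiply it by a small constant.

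**(G3)** If $u$ is psh and $\eta$ is a $\bar\partial$-closed $(0,1)$-form in $L^2_{\rm loc}$, then $\bar\partial y=\eta$ has a solution with
$$\int|y|^2e^{-u}d\mu\le C\int|\eta|^2e^{-u}d\mu ,$$
provided the right side is finite.

This follows from Berndtsson's form of the Donnelly–Fefferman estimate [Be], [Bl2]. For $\phi$ as in (G2), $\psi$ psh and $0<\delta<1$, that estimate gives a solution with
$$\int|y|^2e^{\delta\phi-\psi}dV\le C_\delta\int|\eta|^2_{dd^c\phi}\,e^{\delta\phi-\psi}dV .$$
Take $\max(0,-\alpha)<\delta<1$ and $\psi=u+(\alpha+\delta)\phi$, with $\alpha=0$ in case (II).

**Lemma 1.** *For $g\in A^2$, the function $|g|/\sqrt K$ is $\|g\|$-Lipschitz for $\beta$. In particular $\frac12\sqrt K\le|k_a|\le\sqrt K$ on $D(a,\frac12)$. For $\rho\le r_0$ and $q\in\mathcal O(D(a,\rho))$,*
$$|q(a)|^2\le C\rho^{-2n}\int_{D(a,\rho)}|q|^2d\lambda,\qquad \frac{|q(a)|^2}{K(a)}\le C\rho^{-2n}\int_{D(a,\rho)}|q|^2d\mu. \tag{3}$$

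*Proof.* Choose an orthonormal basis $(e_j)$ with $e_0=k_a$. For $j\ge1$ put $q_j=e_j/e_0$, so that $q_j(a)=0$. The squared length of a tangent vector $X$ at $a$ is $\sum|\partial_Xq_j(a)|^2$. If $g=\sum c_je_j$, then near $a$
$$|g|/\sqrt K=\Big|c_0+\sum_{j\ge1} c_jq_j\Big|\,\big(1+O(|z-a|^2)\big).$$
By Cauchy–Schwarz, its rate of change at $a$ in the direction $X$ is at most $\|g\|$ times the length of $X$. Integrating along curves gives the Lipschitz bound.

The first inequality in (3) is the mean value inequality in the chart $F_a$. The second is the first applied to $q/k_a$. ∎

**Lemma 2.** *For $\rho\le r_0$ we have $MO_\rho f\le C(G_{A^2\rho}f+G_{A^2\rho}\bar f)$. In case (I) we also have $MO_Rf\le C_R(G_Rf+G_R\bar f)$ for every $R>0$.*

*Proof.* Work in $L^2(s\mathbb B,dV)$, and let $q_1,q_2$ be holomorphic. The function $q_1-q_1(0)$ is orthogonal to the antiholomorphic function $\bar q_2-q_1(0)$. Hence $\|q_1-q_1(0)\|\le\|q_1-\bar q_2\|$, and for any $F$,
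$$\|F-q_1(0)\|\le2\|F-q_1\|+\|\bar F-q_2\| .$$
Apply this to $f\circ F_z$, using $D(z,\rho)\subset F_z(A\rho\mathbb B)\subset D(z,A^2\rho)$. In case (I), use instead that $D(z,R)=\varphi_z(s\mathbb B)$ with $s=s(R)<1$. ∎

### 2.2 Pluripotential theory

We use the following standard facts about *continuous* psh functions $u,v$. For (P1)–(P5) see [BT] and [GZ].

**(P1)** The measure $(dd^cu)^n$ is local, and weakly continuous under locally uniform convergence. Also $(dd^c(u+v))^n\ge(dd^cu)^n$. If $u=v$ outside a compact set $L\subset\Omega$, then $\int_L(dd^cu)^n=\int_L(dd^cv)^n$.

**(P2)** The Chern–Levine–Nirenberg inequality, in the chart $F_a$, gives
$$\int_{D(a,r_0)}(dd^cu)^n\le C\sup_{D(a,1/2)}|u|^n .$$

**(P3)** If $u\le v$ on an open set, then $\mathbf 1_{\{u=v\}}(dd^cu)^n\le(dd^cv)^n$ there. This is a case of Demailly's inequality for $\max(u,v)$.

**(P4)** If $u\le v\le0$ and $u\to0$ at $\partial\Omega$, then $\int_\Omega(dd^cv)^n\le\int_\Omega(dd^cu)^n$. This follows from the comparison principle.

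**(P5)** Let $h\le0$ be continuous with compact support. Then $\hat h\to0$ at $\partial\Omega$ by hyperconvexity, $\hat h$ is continuous by Walsh's theorem, and $(dd^c\hat h)^n=0$ on $\{\hat h<h\}$. By the maximum principle either $\hat h\equiv0$ or $\hat h<0$. So $(dd^c\hat h)^n$ is carried by $\{\hat h=h<0\}$.

**(P6)** If $u\le0$ on $\Omega$ and $u(a)\ge-\frac12$, then $\int_{D(a,4r_0)}e^{-u}d\lambda\le C$. Indeed, [H, Theorem 4.4.5] bounds $\int_{\frac12\mathbb B}e^{-\psi}dV$ uniformly over psh $\psi<1$ on $\mathbb B$ with $\psi(0)=0$. Apply it to $\psi=u\circ F_a-u(a)$.

**(P7)** (Błocki [Bl1].) If $u,v\le0$ are bounded and $u\to0$ at $\partial\Omega$, then
$$\int_\Omega(-u)^n(dd^cv)^n\le n!\,\|v\|_\infty^n\int_\Omega(dd^cu)^n .$$

## 3. A spectral bound by Monge–Ampère mass

In this section $u\le0$ is continuous and psh, $u\to0$ at $\partial\Omega$, and $M=\int_\Omega(dd^cu)^n<\infty$.

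**Lemma 3.** $\lambda\{u<-\frac12\}\le CM$.

*Proof.* Let $v=(2n+2)u$ and $O=\{v<-\frac12\}\Subset\Omega$. Let $v_\varepsilon\downarrow v$ be the usual smooth psh regularizations on $O$. Put $\gamma=dd^c\phi$ and
$$I_k=\int_{O\cap\{v_\varepsilon\le-k-1\}}\gamma^k\wedge(dd^cv_\varepsilon)^{n-k},\qquad0\le k\le n .$$

Fix $1\le k\le n$. Choose a smooth function $\theta$ with $\theta=1$ on $(-\infty,-k-1]$, $\theta=0$ on $[-k,\infty)$ and $-2\le\theta'\le0$. Then $\chi=\theta(v_\varepsilon)$ is supported in the compact set $\{v\le-1\}\subset O$. The form $\Theta=\gamma^{k-1}\wedge(dd^cv_\varepsilon)^{n-k}$ is closed and positive. By Stokes' theorem, Cauchy–Schwarz and (G2),
$$\int\chi^2\gamma\wedge\Theta=-2\int\chi\,d\chi\wedge d^c\phi\wedge\Theta\le2\Big(\int\chi^2\gamma\wedge\Theta\Big)^{1/2}\Big(\int d\chi\wedge d^c\chi\wedge\Theta\Big)^{1/2}.$$
Since $\theta'^2\le-2\theta'$, it follows that
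$$I_k\le4\int d\chi\wedge d^c\chi\wedge\Theta\le-8\int d\chi\wedge d^cv_\varepsilon\wedge\Theta=8\int\chi\,dd^cv_\varepsilon\wedge\Theta\le8I_{k-1}.$$

Thus $I_n\le8^n\int_{\{v\le-1\}}(dd^cv_\varepsilon)^n$. Let $\varepsilon\to0$, using monotone convergence on the left and (P1) on the right. We get
$$\int_{\{v<-n-1\}}\gamma^n\le8^n(2n+2)^nM .$$
Finally, $\{v<-n-1\}=\{u<-\frac12\}$ and $\gamma^n\asymp d\lambda$. ∎

**Proposition 4.** *There is a closed subspace $W\subset A^2$ of codimension at most $CM$ such that*
$$\int_\Omega|g|^2e^{-u}d\mu\le C\|g\|^2\qquad(g\in W).$$

*Proof.* Let $B=\{u<-\frac12\}$ and $d(z)=\beta(z,\Omega\setminus B)$. Define
$$\chi=\min\{1,(2-d/r_0)_+\},\qquad S=\{r_0\le d\le2r_0\}.$$
Then $\chi=1$ outside $B$, and $|\bar\partial\chi|\le C\mathbf 1_S$ almost everywhere. If $d(z)\le2r_0$, then $D(z,r_0)\subset D(a,4r_0)$ for some $a\notin B$. So (P6) gives
$$\int_{D(z,r_0)}e^{-u}d\lambda\le C\qquad\text{whenever }d(z)\le2r_0. \tag{4}$$

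We draw two consequences. First, take a maximal $r_0$-separated subset of $S$. The balls of radius $r_0/2$ about its points are disjoint and lie in $B$. By Lemma 3 it has at most $CM$ points. Hence (4) gives
$$\int_Se^{-u}d\lambda\le CM. \tag{5}$$
Second, take a maximal $r_0$-separated subset $\{z_j\}$ of $\{d\le2r_0\}$. The balls $D(z_j,2r_0)$ have bounded overlap. By (4) and (3), every $g\in A^2$ satisfies
$$\int|\chi g|^2e^{-u}d\mu\le C\sum_j\sup_{D(z_j,r_0)}\frac{|g|^2}{K}\le C\sum_j\int_{D(z_j,2r_0)}|g|^2d\mu\le C\|g\|^2. \tag{6}$$

Now consider the positive quadratic form
$$Q(g)=\int_B|g|^2d\mu+\int_S|g|^2e^{-u}d\mu$$
on $A^2$. Summing over an orthonormal basis shows that its trace is $\lambda(B)+\int_Se^{-u}d\lambda$. By Lemma 3 and (5), this is at most $CM$.

Let $y_g$ be the solution of $\bar\partial y=g\,\bar\partial\chi$ of least norm in $L^2(e^{-u}\mu)$. It depends linearly on $g$. By (G3) and $u\le0$,
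$$\|y_g\|^2\le\int|y_g|^2e^{-u}d\mu\le CQ(g). \tag{7}$$
Thus $Ug:=\chi g-y_g$ lies in $A^2$, and $\|Ug-g\|^2\le C_1Q(g)$ with $C_1$ independent of $u$.

The form $Q$ has at most $CM$ eigenvalues greater than $1/(4C_1)$. Let $W_0$ be the orthogonal complement of the corresponding eigenvectors. On $W_0$ we have $\|Ug-g\|\le\frac12\|g\|$. So $I+(U-I)P_{W_0}$ is invertible on $A^2$, and $W=UW_0$ is closed and has the same codimension as $W_0$. For $g\in W_0$, (6) and (7) give
$$\int|Ug|^2e^{-u}d\mu\le C\|g\|^2\le4C\|Ug\|^2 . \qquad ∎$$

## 4. The upper bound in Theorem A

**Lemma 5.** *For all $g\in A^2$,*
$$\|H_fg\|^2\le Ct^2\int_\Omega\rho_t^{-2n-4}|g|^2d\mu .$$
*If $E_\rho=MO_\rho f$, the same bound holds for $H_{\bar f}$.*

*Proof.* We use only that $G_\rho f\le E_\rho$. Since $G_\rho\bar f\le MO_\rho f$, this also covers the last assertion.

Let $\sigma=\rho_t/100$, a $\frac1{100}$-Lipschitz function. Choose a maximal disjoint family of balls $D(z_j,\sigma_j)$, where $\sigma_j=\sigma(z_j)$. The balls $D(z_j,3\sigma_j)$ cover $\Omega$. Put $D_j=D(z_j,5\sigma_j)$ and $D_j'=D(z_j,6\sigma_j)$. On $D_j'$ we have $|\sigma-\sigma_j|\le0.06\,\sigma_j$. By volume comparison, the family $(D_j')$ is locally finite and has bounded overlap.

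Normalize the functions $(4-\beta(\cdot,z_j)/\sigma_j)_+$ by their sum. This gives a locally Lipschitz partition of unity $(\chi_j)$, with $\chi_j$ supported in $\overline{D(z_j,4\sigma_j)}$ and $|d\chi_j|\le C/\sigma_j$.

Since $5\sigma_j<\rho_t(z_j)$, there is $q_j\in\mathcal O(D_j)$ with
$$\|f-q_j\|_{L^2(D_j,\lambda)}\le t/\sigma_j .$$
Put $f_1=\sum\chi_jq_j$. By convexity and (3),
$$\|(f-f_1)g\|^2\le\sum_j\frac{t^2}{\sigma_j^2}\sup_{D_j}\frac{|g|^2}{K}\le Ct^2\sum_j\sigma_j^{-2n-2}\int_{D_j'}|g|^2d\mu\le Ct^2\int\sigma^{-2n-2}|g|^2d\mu .$$

If $z\in\operatorname{supp}\chi_j\cap\operatorname{supp}\chi_l$, then $D(z,\sigma(z)/2)\subset D_j\cap D_l$. So (3) gives $|q_j(z)-q_l(z)|\le Ct\,\sigma(z)^{-n-1}$. On $\operatorname{supp}\chi_l$ we have $\bar\partial f_1=\sum_j(q_j-q_l)\bar\partial\chi_j$. Hence $|\bar\partial f_1|\le Ct\,\sigma^{-n-2}$ almost everywhere.

We may assume that the integral in the statement is finite. By (G3) with $u=0$, there is $y$ with
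$$\bar\partial y=g\,\bar\partial f_1,\qquad \|y\|^2\le Ct^2\int\sigma^{-2n-4}|g|^2d\mu .$$
The function $f_1g-y$ is holomorphic, so $\|H_fg\|\le\|(f-f_1)g\|+\|y\|$. Since $\sigma\le1$, the lemma follows. ∎

Suppose $\operatorname{Cap}(h_t)<\infty$, and put $u=(2n+4)\hat h_t$. Then
$$\rho_t^{-2n-4}\le r^{-2n-4}e^{-u},\qquad\int(dd^cu)^n=(2n+4)^n\operatorname{Cap}(h_t).$$
By (P5), Proposition 4 applies to $u$. Together with Lemma 5, it gives a subspace of codimension at most $C\operatorname{Cap}(h_t)$ on which $\|H_fg\|\le Ct\|g\|$. In the two-operator case the same holds for $H_{\bar f}$. Therefore
$$N(Ct;T)\le C\operatorname{Cap}(h_t),$$
which is the upper bound. ∎

## 5. The lower bound in Theorem A

Suppose $N(t;T)<\infty$. Then there is a closed subspace $W\subset A^2$ of codimension $m\le2N(t;T)$ on which $\|H_fg\|\le t\|g\|$. In the two-operator case we can require $\|H_{\bar f}g\|\le t\|g\|$ on $W$ as well. Define
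$$w(z)=\|P_Wk_z\|=\max\{|g(z)|/\sqrt{K(z)}:\ g\in W,\ \|g\|\le1\}.$$
Then $0\le w\le1$, and $w$ is $1$-Lipschitz by Lemma 1.

If $(e_j)$ is an orthonormal basis of $W$, then $w^2K=\sum|e_j|^2$. So $\log w+\Phi$ is psh, where $\Phi=\frac12\log K$. The corresponding formula for $W^\perp$ gives
$$\int_\Omega(1-w^2)\,d\lambda=m. \tag{8}$$

**Step 1: $w$ bounds the critical radius from below.** Let $g\in W$ satisfy $\|g\|\le1$ and $|g|\ge b\sqrt K$ on $D(z,\rho)$, with $b>0$. The function $q=fg-H_fg$ is holomorphic, and
$$\int_{D(z,\rho)}|f-q/g|^2d\lambda=\int_{D(z,\rho)}|H_fg|^2\frac K{|g|^2}\,d\mu\le\frac{t^2}{b^2}.$$
Thus
$$\rho^nG_\rho f(z)\le t/b. \tag{9}$$
In the two-operator case the same holds for $\bar f$.

Suppose $w(z)>0$, and put $\rho=r\min\{1,2w(z)\}$. Then $A^2\rho\le w(z)/2$. By Lemma 1, a function $g$ attaining $w(z)$ satisfies $|g|\ge\frac12w(z)\sqrt K$ on $D(z,A^2\rho)$. By (9) and Lemma 2,
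$$\rho^{n+1}E_\rho(z)\le C\rho\,t/w(z)\le C_0t .$$
Writing $h=h_{C_0t}$, we conclude that
$$h\ge\min\{0,\log2w\}\quad\text{on }\Omega. \tag{10}$$

**Step 2: $w$ is small only on a small set.** Let $L=\{w\le\frac12\}$. For $a\in L$ we have $1-w^2\ge\frac12$ on $D(a,r_0)$. By (8), a maximal $r_0$-separated subset of $L$ has at most $Cm$ points. So $L$ is covered by at most $Cm$ balls $D(a,r_0)$, and in particular it is compact.

By (10), $h$ vanishes outside $L$. Being continuous, it satisfies $h\ge-\ell$ for some $\ell>0$. Our bounds will not depend on $\ell$.

**Step 3: the Monge–Ampère mass.** Put
$$v=\max\{\log2w,-\ell\},\qquad v_+=\max\{v,0\},\qquad h'=\min\{v,0\}.$$
Since $\Phi$ is psh, the functions $v+\Phi$ and $v_++\Phi$ are continuous and psh. They agree outside $L$. The function $h'$ has compact support, and $h'\le h$ by (10). So (P4) gives $\operatorname{Cap}(h)\le\operatorname{Cap}(h')$.

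Let $u$ be the largest psh minorant of $h'$. By (P5), the measure $(dd^cu)^n$ is carried by $\{u=v<0\}$. On the open set $\{v<0\}\subset L$ we have $u+\Phi\le v+\Phi$. By (P1) and (P3),
$$\operatorname{Cap}(h')\le\int_{\{u=v<0\}}\big(dd^c(u+\Phi)\big)^n\le\int_L\big(dd^c(v+\Phi)\big)^n=\int_L\big(dd^c(v_++\Phi)\big)^n .$$

On $D(a,\frac12)$ the function $\log|k_a|$ is pluriharmonic, and Lemma 1 gives
$$0\le v_++\Phi-\log|k_a|\le2\log2 .$$
By (P2), each ball $D(a,r_0)$ has mass at most $C$ for the measure $(dd^c(v_++\Phi))^n$. By Step 2,
$$\operatorname{Cap}(h_{C_0t})\le Cm\le 2C\,N(t;T).$$
This completes the proofs of Theorem A and Corollary B. ∎

## 6. Criteria at a fixed radius

### Proof of Theorem C

*Lower bound.* Take $W$, $w$ and $m$ as in §5. Put $R'=R$ in case (I) and $R'=A^2R$ in case (II). There is $b>0$ such that $|k_z|\ge2b\sqrt K$ on $D(z,R')$ for all $z$. In case (II) this follows from Lemma 1. In case (I) it follows from the identity $|k_z|^2/K=(1-|\varphi_z|^2)^{n+1+\alpha}$.

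Suppose $1-w(z)^2\le b^2$. Then $g=P_Wk_z$ satisfies $\|g-k_z\|\le b$, so $|g|\ge b\sqrt K$ on $D(z,R')$. By (9) and Lemma 2, $E_R(z)\le Ct$. By (8), the remaining points $z$ form a set of measure at most $m/b^2$.

*Upper bound.* Apply Theorem A with $r=\frac13\min\{R,r_0\}$, and write $h=h_t$. For $\rho\le r$ we have $\rho^{n+1}E_\rho\le\rho\, r^nE_r$. Therefore
$$-h\le\log_+(r^{n+1}E_r/t).$$

Let $\{a_j\}$ be a maximal $r$-separated subset of $\Omega$, and put $d_j=\sup_{D(a_j,r)}(-h)$. For $z,z'\in D(a_j,r)$ we have $D(z,r)\subset D(z',R)$. So, with $C$ large enough, $d_j>0$ implies $1+d_j\le\log_+(CE_R/t)$ throughout $D(a_j,r)$. Summing over $j$ gives
$$\sum_{d_j>0}(1+d_j)^n\le C\int\log_+^n(CE_R/t)\,d\lambda .$$

We may assume the right side is finite. Then only finitely many $d_j$ are positive, so $h$ has compact support. By (P5), the balls $D(a_j,r)$ with $d_j=0$ carry no mass of $(dd^c\hat h)^n$.

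If $d_j>0$, the contact set $\{\hat h=h\}\cap D(a_j,r)$ lies in the open set $\{\hat h>-2d_j\}$. There $\hat h$ equals the psh function $\max\{\hat h,-2d_j\}$, whose modulus is at most $2d_j$ on $\Omega$. By (P2), the mass in $D(a_j,r)$ is at most $Cd_j^n$. Hence $\operatorname{Cap}(h)\le C\sum d_j^n$, and Theorem A gives the upper bound.

Finally, multiply both bounds by $pt^{p-1}$ and integrate over $t>0$. Since $\int_0^\infty t^{p-1}\log_+^n(x/t)\,dt=c_{n,p}x^p$, this gives the statement about $S_p$. ∎

### Proof of Theorem D(a)

For a nonnegative null sequence $x=(x_j)$, direct counting gives
$$N(t;\operatorname{diag}(x)\otimes\Delta_n)=\sum_j\lceil\log_+^n(x_j/t)\rceil .$$
Hence
$$\sum_j\log_+^n(x_j/t)\le N(t;\operatorname{diag}(x)\otimes\Delta_n)\le\sum_j\log_+^n(ex_j/t). \tag{11}$$

We have $\#\{j:E_R^*(j)>t\}=\lceil\lambda\{E_R>t\}\rceil$. So the lower bound in Theorem C and (2) show that $T\in\mathcal J$ implies $E_R^*\in\mathcal J$, for every ideal.

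Conversely, suppose $E_R^*\in\mathcal J$. By rearrangement,
$$\int\log_+^n(CE_R/t)\,d\lambda\le\sum_{j\ge0}\log_+^n(CE_R^*(j)/t).$$
If $\mathcal J$ is $n$-stable, then Theorem C, (11) and (2) give $T\in\mathcal J$.

By the Aoki–Rolewicz theorem, the quasi-norm of a quasi-Banach ideal is equivalent to a $p$-norm for some $p>0$. Let $p_j$ be the coordinate rank-one projections. Since $\sum_je^{-pj^{1/n}}<\infty$, the series $S\otimes\Delta_n=\sum_je^{-j^{1/n}}S\otimes p_j$ converges in the ideal. So the ideal is $n$-stable. ∎

## 7. Proof of Theorem D(b) and (c)

We are in case (I). For $j\ge1$ put
$$a_j=(1-2^{-j},0,\dots,0),\qquad \varphi_j=\varphi_{a_j},\qquad B_j=\varphi_j(\tfrac18\mathbb B).$$
The pseudohyperbolic distances between the $a_j$ are at least $\frac13$, so the sets $B_j$ are disjoint. Moreover,
$$1-|\varphi_j(z)|^2=\frac{(1-|a_j|^2)(1-|z|^2)}{|1-\langle z,a_j\rangle|^2}\le4\min\Big\{\frac{2^{-j}}{1-|z|},\frac{1-|z|}{2^{-j}}\Big\}.$$
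Therefore $v=\sum_j(|\varphi_j|^2-1)$ is a bounded, continuous, negative psh function. By (P1) and biholomorphic invariance, $(dd^cv)^n$ gives mass at least $c>0$ to each $B_j'=\varphi_j(\frac1{16}\mathbb B)$.

Let $(x_j)$ be a nonnegative null sequence, and let $0<\sigma_j\le\frac18$. Writing $\varphi_{j,1}$ for the first component of $\varphi_j$, define
$$f=\sum_jx_j\,\sigma_j^{-n-1}\,\mathbf 1_{\varphi_j(\sigma_j\mathbb B)}\,\overline{\varphi_{j,1}} .$$
The $j$-th term has $L^2(\lambda)$ norm comparable to $x_j$. Since $\sum 1/K(a_j)<\infty$, we have $f\in L^2(\mu)$. By orthogonality, on any Euclidean ball $B$ of radius $s$,
$$\operatorname{dist}_{L^2(B,dV)}(\bar\zeta_1,\mathcal O(B))=c_ns^{n+1}. \tag{12}$$

Each ball $D(z,R)$ meets a bounded number of the $B_j$. So $E_R(z)$ is at most $C$ times the largest of the corresponding $x_j$. On the other hand, (12) gives $E_R\ge cx_j$ on $D(a_j,R/2)$. With $\nu(t)=\#\{j:x_j>t\}$, it follows that
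$$c\,\nu(Ct)\le\lambda\{E_R>t\}\le C\,\nu(t/C), \tag{13}$$
whatever the radii $\sigma_j$ are.

**Proof of (b).** Take $\sigma_j=\frac18$ for all $j$, so that $f$ is bounded. Let $z\in B_j'$ and $\rho\le r$. The set $\varphi_j(D(z,\rho))\cap\frac18\mathbb B$ contains a Euclidean ball of radius $c\rho$. So (12) gives $E_\rho(z)\ge cx_j\rho$. Hence $x_j\rho_t^{n+2}\le Ct$ on $B_j'$, and
$$-h_t\ge\tfrac1{n+2}\log_+(cx_j/t)\quad\text{on }B_j'.$$
If $\operatorname{Cap}(h_t)$ is finite, apply (P7) to $u=\hat h_t\le h_t$ and the function $v$ above. This gives $\operatorname{Cap}(h_t)\ge c\sum_j\log_+^n(cx_j/t)$, an inequality that is trivial otherwise. By Theorem A,
$$N(t;T)\ge c\sum_j\log_+^n(cx_j/t). \tag{14}$$

Now suppose the equivalence in (a) holds for $\mathcal J$ and all bounded symbols. Let $S\in\mathcal J$ have singular values $(x_j)$. By (13) and (2), $E_R^*\in\mathcal J$, and so $T\in\mathcal J$. By (14), (11) and (2), $S\otimes\Delta_n\in\mathcal J$. ∎

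**Proof of (c).** Let $x_j=e^{-j^{1/n}}$ and $\Lambda=\log(1/t)$, with $t$ small. By (13), $\lambda\{E_R>t\}\asymp\Lambda^n$ for every choice of the radii.

For the first symbol take $\sigma_j=\frac18$. Then (14) and the upper bound in Theorem C give $N(t;T)\asymp\Lambda^{2n}$.

For the second symbol take $\sigma_j=\frac18e^{-2^j}$, and put $d_j=\lceil2^{-j}\log_+(x_j/t)\rceil$. Let $W$ consist of the functions in $A^2$ that vanish to order at least $d_j$ at $a_j$ for each $j$. Then
$$\operatorname{codim}W\le\sum_jd_j^n\le C(\nu(t)+\Lambda^n)\le C\Lambda^n .$$
For $g\in W$, expand $g_j=(g/k_{a_j})\circ\varphi_j$ in homogeneous polynomials. This gives
$$\int_{B_j}|fg|^2d\mu\le Cx_j^2\sigma_j^{-2n}\int_{\sigma_j\mathbb B}|g_j|^2dV\le Cx_j^2(8\sigma_j)^{2d_j}\int_{\frac18\mathbb B}|g_j|^2dV\le Ct^2\int_{B_j}|g|^2d\mu .$$
Summing over $j$, we see that $\|H_fg\|$ and $\|H_{\bar f}g\|$ are at most $\|fg\|\le Ct\|g\|$ on $W$. Thus $N(Ct;T)\le C\Lambda^n$. The matching lower bound is given by Theorem C. ∎

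Ideals that are not $n$-stable are easy to find. Let $\gamma>0$. Members of the ideal generated by $(e^{-j^\gamma})$ have counting function $O(\Lambda^{1/\gamma})$. By (11), the tensor product of this generator with $\Delta_n$ has counting function comparable to $\Lambda^{n+1/\gamma}$. So on the ball the criterion of Zhu and Pau fails for each of the decay classes $s_j\le Ce^{-cj^\gamma}$, whereas Corollary B characterizes all of them.
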